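# Capacity of storage systems with random helpers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a distributed storage system in which nodes fail at random and each replacement node downloads the blocks of $d$ randomly chosen survivors. The worst-case cut-set bound limits the file to $d$ blocks, yet network coding is known to preserve data in such systems for a long time. We determine how much data can be preserved. For $n$ nodes and fixed $d\ge2$, the capacity per node is $1-H_{1/d}$, where $H_y$ is the harmonic number of order $y$. For $d=2$ this equals $2\ln2-1$. Above capacity, every code loses the file within $O(n)$ repairs, even if it is nonlinear and knows the future. Below capacity, the file survives $e^{\Omega(n)}$ repairs when each new node stores just the XOR of its helpers' blocks. We also find the capacity when the file is read from a random fraction of the nodes and when the number of helpers is random.

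## I. Introduction

Erasure-coded storage remains reliable only if lost blocks are replaced, and the amount of data that a system can hold depends on which nodes take part in the repairs. Dimakis et al. [7] characterized this amount when both the failures and the helper nodes are chosen adversarially. If a new node reads the full contents of $d$ helpers, their bound allows a file of at most $d$ blocks, regardless of the number of nodes $n$. The opposite assumption, that the new node selects its helpers, was studied by Hollmann [10] and by Ahmad and Wang [3]. In that case the best rate is $d/(d+1)$ [10], so the file can grow linearly with $n$.

Peer-to-peer and mobile systems fit neither description. A new node uses whichever few peers it happens to reach, and these are naturally modeled as random. Nguyen et al. [13] showed that random linear network coding then gives an expected data lifetime exponential in the number of peers, while the other strategies they considered give a quadratic one. Abdrashitov and Médard [1], [2] studied the lifetime of coded storage with few repair nodes analytically and numerically. Sipos et al. [14] gave sufficient conditions for long-term data survival and compared codes experimentally. To our knowledge, the largest rate that can be sustained with random helpers has not been determined for any $d\ge2$.

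We determine this rate for repair by whole blocks. It equals
$$
1-H_{1/d}=1-\sum_{j\ge1}\frac1{j(jd+1)}=1-\frac{\pi^2}{6d}+O(d^{-2}).
$$
Thus, for large $d$, giving up all control over the helpers increases the redundancy only by the factor $\pi^2/6$. The converse applies to arbitrary codes. The rate is attained over every finite field and with any nonzero repair coefficients, so neither large fields nor coordination between the nodes is needed.

The proofs follow the average rank of a random set of $k$ nodes, for all $k$ simultaneously. Several ingredients have antecedents.

- Recovering a rank by summing its increments is the area theorem for the erasure channel [4].
- Averaging a minimum cut over time under random failures was used by Elishco and Barg [8] for lower bounds when all survivors help. We use such an average for the converse.
- Lemma 4 is a form of the pinning argument of [12], [5]. In [5] it shows that the rank of a sparse random matrix is asymptotically independent of its nonzero entries.
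- Lemma 6 adapts the comparison argument for Hamilton–Jacobi equations [6], and we combine it with an exponential drift estimate in the manner of Hajek [9].

Section II defines the model, states the capacity formula, and computes the effect of one repair on the average ranks. Section III proves the converse, and Section IV proves achievability. Section V gives consequences for a varying number of helpers, for random linear network coding, and for the lifetime of the file.

## II. Model Definition

### A. Evolution of the network

The network has $n$ nodes, indexed by $[n]$, and each node holds one *block*. Fix an integer $d\ge2$ and a random variable $D$ with values in $\{0,\dots,d\}$ and mean $m>1$. The main case is $D\equiv d$. The following happens independently at each step $t=1,2,\dots$.

1. A uniformly random node $F_t$ fails.
2. A number $D_t$ is drawn from the law of $D$, and a uniformly random $D_t$-subset $J_t$ of $[n]\setminus\{F_t\}$ is chosen. Its elements are the *helpers*.
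3. Node $F_t$ receives a new block, computed from the blocks of the helpers.

We call the sequence $(F_t,J_t)_{t\ge1}$ the *history*. If the nodes fail according to independent Poisson processes of rate one, then $n$ steps correspond to about one unit of time.

**Definition 1.** The vertices of the *information flow graph* are the $n$ initial blocks and the blocks created by repairs. Each created block has an incoming arc from each block used to compute it. For $S\subseteq[n]$, let $f_t(S)$ be the maximum number of vertex-disjoint paths from the initial blocks to the blocks held by $S$ at time $t$. Paths consisting of one vertex are allowed.

### B. Data retrieval and network capacity

Blocks take values in a finite alphabet $\mathcal A$ with $|\mathcal A|\ge2$. The file $W$ is uniform on $\mathcal A^B$ and independent of the history. A *scheme* consists of an encoder $\mathcal A^B\to\mathcal A^n$, repair functions $\mathcal A^{J_t}\to\mathcal A$, and a decoder. These maps may depend on the entire history, including its future, and on other randomness independent of $W$. At time $t$, a data collector reads a uniformly random set of $k$ nodes, chosen independently of everything else, and applies the decoder.

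**Definition 2.** Let $0<p\le1$. A rate $b>0$ is *achievable* if there are schemes with $B=\lfloor bn\rfloor$ and times $t_n$ with $t_n/n\to\infty$ such that a collector reading $k=\lceil pn\rceil$ nodes at time $t_n$ recovers $W$ with probability tending to one. The *capacity* $\mathsf{cap}(p)$ is the supremum of the achievable rates.

Put
$$
g(x)=1-\mathbb E(1-x)^D,\qquad 0\le x\le1 .
$$
This function is increasing, strictly concave and $d$-Lipschitz, with $g(0)=0$ and $g'(0)=m$. For $a\in[0,1]$, let $c(a)$ be the largest $y\in[0,1]$ such that $y=g(ay)$. This is the survival probability of a branching process with offspring law $D$ in which each child is kept with probability $a$.

The function $c$ is continuous and nondecreasing, and it is positive exactly when $a>1/m$. By concavity,
$$
g(ay)>y\quad\text{for }0<y<c(a),\qquad g(ay)<y\quad\text{for }c(a)<y\le1. \tag{1}
$$
Define
$$
C(p)=\int_0^p c(1-x)\,dx .
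$$
Note that $C(p)\le p$ and that $C$ is constant for $p\ge1-1/m$.

**Theorem 1.** *For every $p\in(0,1]$ we have $\mathsf{cap}(p)=C(p)$. If $D\equiv d$ and $p\ge1-1/d$, then*
$$
\mathsf{cap}(p)=1-H_{1/d},\qquad\text{where}\quad H_y=\sum_{j\ge1}\frac{y}{j(j+y)} .
$$

*Proof.* The first claim follows from Theorems 2 and 3 below. Let $D\equiv d$. As $a$ increases from $1/d$ to $1$, the variable $x=ac(a)$ increases from $0$ to $1$, and we have $c=g(x)$ and $a=x/g(x)$. Integrating by parts twice,
$$
\int_0^1c(a)\,da=1-\int_0^1\frac{xg'(x)}{g(x)}\,dx=1+\int_0^1\ln\big(1-(1-x)^d\big)\,dx=1-\sum_{j\ge1}\frac1{j(jd+1)} .\qquad\blacksquare
$$

**Example 1.** For $D\equiv2$ we have $c(a)=(2a-1)/a^2$ on $[1/2,1]$. Hence
$$
\mathsf{cap}(p)=1-2\ln(1-p)-\frac1{1-p},\qquad p\le\tfrac12,
$$
and reading half of the nodes already gives the full capacity $2\ln2-1$. Some further values are as follows.

| $d$ | 2 | 3 | 4 | 5 | 10 |
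|---|---|---|---|---|---|
| random helpers, $1-H_{1/d}$ | 0.386 | 0.555 | 0.650 | 0.712 | 0.847 |
| selected helpers [10], $d/(d+1)$ | 0.667 | 0.750 | 0.800 | 0.833 | 0.909 |

### C. Network evolution as a sequence of matroids

We will use two matroids on the set of blocks.

- **The flow matroid.** The rank of a set of blocks is the maximum number of vertex-disjoint paths from the initial blocks to that set. This is a matroid rank function, namely that of a gammoid [11]. On the blocks held at time $t$ it equals $f_t$.
- **The linear matroid.** In a linear scheme, every block is a linear form in the file, and the rank of a set of blocks is the dimension of their span.

In both matroids, a new block lies in the closure of the blocks of its helpers. For the flow matroid this follows from Menger's theorem: a vertex set that meets every path from the initial blocks to the helpers' blocks also meets every such path to the new block.

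Fix a time, identify the current blocks with $[n]$, and let $\rho$ and $\operatorname{cl}$ denote the rank and the closure on this set. Let $S_0\subset S_1\subset\dots\subset S_n$ be the initial segments of a uniformly random ordering of $[n]$. Put
$$
r_k=\mathbb E\rho(S_k),\qquad \varphi_k=r_{k+1}-r_k,\qquad a_k=1-\frac kn,\qquad X(S)=\frac{|[n]\setminus\operatorname{cl}(S)|}{n}.
$$
The expectation is over the ordering only, so the *rank profile* $(r_k)$ is a function of the current state. We write $r_k(t)$ when the time matters. By submodularity, $1\ge\varphi_0\ge\dots\ge\varphi_{n-1}\ge0$. The next element of the ordering is uniform outside $S_k$, and therefore
$$
\mathbb EX(S_k)=a_k\varphi_k. \tag{2}
$$

Exchanging one element of a set changes its rank by at most one. Hence revealing the elements of $S_k$ one at a time gives a martingale with increments at most one in absolute value. This yields the variance bound and the Azuma bound
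$$
\operatorname{Var}\rho(S_k)\le n,\qquad \Pr\big(\rho(S_k)\le r_k-y\big)\le e^{-y^2/2n}\quad(y\ge0). \tag{3}
$$

For $0\le k<n$, consider the following experiment. Draw $S_k$, let a uniformly random node $F\notin S_k$ fail, and repair it as in Section II-A. Let $\gamma_k$ be the probability that the new block lies outside the closure of $S_k$. We write $\Delta$ for the change of a quantity in one step, and $\mathbb E_t$ for the expectation given everything up to the current time.

**Lemma 1.** *For either matroid, $|\Delta r_k|\le1$ for all $k$, and for $0\le k<n$,*
$$
\mathbb E_t\,\Delta r_{k+1}=\frac{k+1}{n}(\gamma_k-\varphi_k),\qquad \gamma_k\le g(a_k\varphi_k)+\frac{d^2}{n}.
$$

*Proof.* The rank of a set changes only if the set contains the failed node $F$, and then it changes by at most one. A uniform $(k+1)$-set contains $F$ with probability $(k+1)/n$. Given that it does, it has the form $S_k\cup\{F\}$ with $F$ uniform outside $S_k$. Its expected rank is then $r_k+\varphi_k$ before the repair and $r_k+\gamma_k$ after it. This proves the identity.

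Let $h_1,\dots,h_d$ be independent uniform elements of $[n]$, independent of $(S_k,F,D)$. They are distinct and different from $F$ except with probability at most $d(d+1)/2n\le d^2/n$. We can therefore couple them with the helper set $J$ so that
$$
\Pr\big(J=\{h_1,\dots,h_D\}\text{ and }|J|=D\big)\ge1-d^2/n. \tag{4}
$$
The new block can lie outside the closure of $S_k$ only if some helper does. Thus $\gamma_k\le\mathbb Eg(X(S_k))+d^2/n$. Jensen's inequality and (2) complete the proof. $\blacksquare$

## III. An Upper Bound on Capacity

In this section we work with the flow matroid and prove a strong converse.

**Theorem 2.** *Let $b>C(p)$. There are constants $K,\kappa>0$ such that the following holds for all large $n$. For every scheme with $B=\lfloor bn\rfloor$ and every $t\ge Kn$, a collector reading $\lceil pn\rceil$ nodes at time $t$ recovers the file with probability at most $e^{-\kappa n}$.*

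We first record that the flow cannot grow with time. Let $t\ge T$, and consider a path from an initial block to a block held at time $t$. This path contains a block held at time $t-T$, and after the last such block it uses only arcs created in the final $T$ steps. Hence $f_t(S)$ is at most the number of disjoint paths across the final $T$ steps. Since the steps are i.i.d.,
$$
f_t(S_k)\ \text{ is stochastically dominated by }\ f_T(S_k)\qquad(t\ge T). \tag{5}
$$

The proof of the theorem rests on two lemmas. The first bounds the expected flow by its time average.

**Lemma 2.** *For every $\varepsilon>0$ there is an integer $K$ such that, for all large $n$ and $k=\lceil pn\rceil$,*
$$
\mathbb Ef_{Kn}(S_k)\le(C(p)+\varepsilon)n .
$$

*Proof.* Put $T=Kn$ and $\bar\varphi_j=\frac1T\sum_{t<T}\mathbb E\varphi_j(t)$, where the expectation is now over the history. We have $r_{j+1}(0)=j+1$ and $r_{j+1}(T)\ge0$. Summing Lemma 1 over $t<T$ and using the concavity of $g$, we obtain
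$$
-(j+1)\le\frac{j+1}{n}\,T\Big(g(a_j\bar\varphi_j)-\bar\varphi_j+\frac{d^2}{n}\Big).
$$
For large $n$ this gives $\bar\varphi_j\le g(a_j\bar\varphi_j)+2/K$. Hence $\bar\varphi_j\le c_K(a_j)$, where
$$
c_K(a)=\max\{y\in[0,1]:\ y\le g(ay)+2/K\}.
$$
The function $c_K$ is nondecreasing and bounded by one. By (5),
$$
\mathbb Ef_T(S_k)\le\frac1T\sum_{t<T}\mathbb Er_k(t)=\sum_{j<k}\bar\varphi_j\le1+n\int_0^pc_K(1-x)\,dx .
$$
By (1) and compactness, $c_K(a)$ decreases to $c(a)$ as $K\to\infty$. The lemma follows by dominated convergence. $\blacksquare$

The second lemma, proved in the Appendix, shows that the flow is concentrated.

**Lemma 3.** *For all $T$, $k$ and $y\ge0$,*
$$
\Pr\big(f_T(S_k)\ge\mathbb Ef_T(S_k)+y\big)\le\exp\Big(-\frac{y^2}{18(T+n)}\Big).
$$

*Proof of Theorem 2.* Condition on the history, on the set $S$ read by the collector, and on the randomness of the scheme. By Menger's theorem there is a set $Z$ of $f_t(S)$ blocks that meets every path from the initial blocks to the blocks read.

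Call a block *covered* if every path to it from the initial blocks meets $Z$. A covered block outside $Z$ is not initial, and all its in-neighbors are covered. By induction on the time of creation, every covered block is a function of the blocks in $Z$. The collector therefore sees one of at most $|\mathcal A|^{f_t(S)}$ values, and it succeeds with conditional probability at most $|\mathcal A|^{f_t(S)-B}$.

Take $\varepsilon=(b-C(p))/3$, and let $K$ be given by Lemma 2. By (5) and Lemma 3, the event $f_t(S)\ge(b-\varepsilon)n$ has probability at most $\exp(-\varepsilon^2n/(18(K+1)))$. Outside this event, the probability of success is at most $2^{1-\varepsilon n}$. $\blacksquare$

## IV. A Protocol That Attains Capacity

Let $\mathbb F_q$ be any finite field and let $W\in\mathbb F_q^B$. Node $i$ has a coding vector $v_i\in\mathbb F_q^B$ and stores $\langle W,v_i\rangle$. The repair rule is
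$$
v_{F_t}\leftarrow\sum_{i\in J_t}\lambda_{t,i}\,v_i,\qquad \lambda_{t,i}\ne0, \tag{6}
$$
and the same combination is applied to the stored symbols. The nonzero coefficients may be chosen in any way that does not use future steps or the collector's set. Taking $q=2$ gives the XOR rule.

Longer blocks are processed symbol by symbol, and the coding vector can be kept as a header whose size does not depend on the block length. The collector recovers the file whenever the vectors it reads have rank $B$.

**Theorem 3.** *Let $0<b<C(p)$ and $B=\lfloor bn\rfloor$. There is $\kappa>0$ such that the following holds for all large $n$ and all $q$. For a suitable choice of the initial coding vectors and any repair rule of the form (6), a collector reading $\lceil pn\rceil$ nodes at time $t$ fails with probability at most $(t+1)e^{-\kappa n}$.*

Throughout this section, the rank profile refers to the linear matroid. We show first that the bound on $\gamma_k$ in Lemma 1 is nearly tight wherever the slope $\varphi_k$ varies slowly. We then prove two drift estimates, each of which maintains the hypothesis of the other.

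### A. The gain from one repair

**Lemma 4.** *Let $w\ge d$ be an integer with $k+w<n$. Then*
$$
\gamma_k\ge g(a_k\varphi_{k+w})-d(\varphi_k-\varphi_{k+w})-\frac{2d\sqrt n}{w}-\frac{2d^2}{n}.
$$

*Proof.* Write $S=S_k$ and use the coupling (4). Suppose that the coupling succeeds and that some helper lies outside $\operatorname{cl}(S)$, while the new vector lies in the span of $S$. Let $h_j$ be the last helper outside $\operatorname{cl}(S)$. Its coefficient in (6) is nonzero, so
$$
h_j\in\operatorname{cl}(S\cup\{h_1,\dots,h_{j-1}\})\setminus\operatorname{cl}(S).
$$
For a fixed $j\le d$, the displayed event has probability
$$
\mathbb EX(S)-\mathbb EX(S\cup\{h_1,\dots,h_{j-1}\}).
$$
The second set can be enlarged to a uniform $(k+d)$-set, and $X$ is nonincreasing under inclusion. By (2), the probability is therefore at most
$$
a_k\varphi_k-a_{k+d}\varphi_{k+d}\le\varphi_k-\varphi_{k+w}+d/n .
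$$
Summing over $j$ and accounting for the failure of the coupling, we get
$$
\gamma_k\ge\mathbb Eg(X(S))-d(\varphi_k-\varphi_{k+w})-2d^2/n. \tag{7}
$$

It remains to show that $X(S)$ is rarely much smaller than $a_k\varphi_{k+w}$. Let $Y=\rho(S_{k+w})-\rho(S)$. We have $\mathbb EY\ge w\varphi_{k+w}$, and (3) gives $\mathbb E|Y-\mathbb EY|\le2\sqrt n$. Moreover, $Y$ is at most the number of elements of $S_{k+w}\setminus S$ outside $\operatorname{cl}(S)$, so $\mathbb E[Y\mid S]\le wX(S)/a_k$. It follows that
$$
\mathbb E\big(a_k\varphi_{k+w}-X(S)\big)_+\le\frac{a_k}{w}\,\mathbb E\big(\mathbb EY-\mathbb E[Y\mid S]\big)_+\le\frac{2\sqrt n}{w}.
$$
Since $g$ is increasing and $d$-Lipschitz, $\mathbb Eg(X(S))\ge g(a_k\varphi_{k+w})-2d\sqrt n/w$. Substituting this into (7) proves the lemma. $\blacksquare$

### B. Two drift estimates

We now fix the parameters. Since $C$ is continuous and is constant beyond $1-1/m$, we can choose
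$$
0<p_1<p_2<\min\{p,\,1-1/m\}\quad\text{with}\quad b<C(p_1).
$$
Then $m(1-p_2)>1$, so we can choose $x_0\in(0,1/2]$ such that
$$
m(1-dx_0)(1-p_2)>1. \tag{8}
$$
Put
$$
\eta=x_0(p_2-p_1)/4,\qquad k_i=\lfloor p_in\rfloor\quad(i=1,2),\qquad \Lambda=B-r_{k_2}\ge0 .
$$
Thus $\Lambda$ is the mean rank deficiency of a random set of $k_2$ nodes. All constants and all $o(1)$ terms below depend only on $b$, $p$ and the law of $D$.

The first estimate says that if $k_1$ random nodes have nearly full rank, then $\Lambda$ grows at most at an exponentially small rate.

**Lemma 5.** *For large $n$, if $B-r_{k_1}\le\eta n$, then $\mathbb E_t\Delta\Lambda\le2e^{-\eta^2n/2}$.*

*Proof.* Put $\ell=k_2-1$, and condition on $S=S_\ell$ in the experiment that defines $\gamma_\ell$. Suppose that $x=X(S)\le x_0$. If exactly one helper lies outside $\operatorname{cl}(S)$, then the new vector lies outside the span of $S$.

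Each of the $nx$ nodes outside $\operatorname{cl}(S)$ is a helper with probability
$$
\Big(1-\frac1{n-\ell}\Big)\frac m{n-1}.
$$
Given that it is, the probability that another helper lies outside $\operatorname{cl}(S)$ is at most $(d-1)(nx-1)/(n-2)\le dx_0$. By (8), for large $n$ the new vector lies outside the span of $S$ with conditional probability at least
$$
x\,m(1-dx_0)\Big(1-\frac1{n-\ell}\Big)\ge\frac{x}{1-p_2}\ge\frac{x}{a_\ell}.
$$
On the other hand, $\varphi_\ell=\mathbb EX(S)/a_\ell$ and $X(S)/a_\ell\le1$. Lemma 1 now gives
$$
\mathbb E_t\Delta\Lambda\le\Pr\big(X(S_\ell)>x_0\big).
$$

We bound the last probability. For $k_1\le j<\ell$, let $I_j$ be the indicator of the event that $X(S_j)\le x_0$ or $\rho(S_{j+1})>\rho(S_j)$. Given $S_0,\dots,S_j$, this event has probability at least $x_0$. Hence $\sum_jI_j$ stochastically dominates a binomial random variable with parameters $\ell-k_1$ and $x_0$, whose mean is at least $4\eta n-2$. By Hoeffding's inequality, for large $n$,
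$$
\Pr\Big(\sum_jI_j\le2\eta n\Big)\le e^{-\eta^2n/2}.
$$
If $X(S_\ell)>x_0$, then $X(S_j)>x_0$ for all $j\le\ell$. In this case
$$
\sum_jI_j=\rho(S_\ell)-\rho(S_{k_1})\le B-\rho(S_{k_1}).
$$
By (3) and the hypothesis, the right-hand side exceeds $2\eta n$ with probability at most $e^{-\eta^2n/2}$. Adding the two bounds proves the lemma. $\blacksquare$

The second estimate compares the rank profile with a fixed curve. Choose a continuous function $\psi$ on $[0,p_2]$ such that
$$
0<\psi(x)<c(1-x),\qquad \int_0^{p_2}\psi=b,\qquad \int_{p_1}^{p_2}\psi\le\eta/4. \tag{9}
$$
Such a function exists because $c(1-x)$ is continuous and positive on $[0,p_2]$ and $0<b<C(p_1)$. By (1) and compactness, there is $\sigma\in(0,1)$ such that
$$
g\big((1-x)\psi(x)\big)-\psi(x)\ge2\sigma\qquad(0\le x\le p_2). \tag{10}
$$
For $0\le k\le k_2$ define
$$
u_k=n\int_0^{k/n}\psi,\qquad z_k=u_k-r_k,\qquad z^*=\max_{0\le k\le k_2}z_k .
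$$
Note that $u_k\le\min\{k,bn\}$. The next lemma shows that the profile is pushed upward wherever it lies farthest below the curve.

**Lemma 6.** *For large $n$, if $\Lambda\le1$ and $z^*\ge\eta n/4$, then every $k$ with $z_k\ge z^*-\sqrt n$ satisfies*
$$
\mathbb E_t\Delta z_k\le-\eta\sigma/5 .
$$

*Proof.* For large $n$ we have $z_k\ge\eta n/5$. On the other hand, $z_k\le u_k\le k$. Also, $r_k\ge r_{k_2}-(k_2-k)$ and $\Lambda\le1$ imply that $z_k\le2+k_2-k$. Therefore
$$
\eta n/5\le k\le k_2-\eta n/5+2 .
$$
Put $w=\lceil n^{2/3}\rceil$, $L=\lceil n^{5/6}\rceil$ and $y=\psi(k/n)$. Both $k-L$ and $k+L$ lie in $[0,k_2]$, and so $z_{k\pm L}\le z_k+\sqrt n$. Since the slopes $\varphi_j$ are nonincreasing and $\psi$ is uniformly continuous,
$$
L\varphi_{k-1}\le r_k-r_{k-L}\le u_k-u_{k-L}+\sqrt n=L(y+o(1)),
$$
$$
w+L\varphi_{k+w}\ge r_{k+L}-r_k\ge u_{k+L}-u_k-\sqrt n=L(y-o(1)).
$$
As $w/L\to0$, we conclude that $\varphi_j=y+o(1)$ for all $j$ with $k-1\le j\le k+w$. Apply Lemma 4 at the index $k-1$. Together with (10), it gives
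$$
\gamma_{k-1}-\varphi_{k-1}\ge g\big((1-k/n)y\big)-y-o(1)\ge\sigma .
$$
By Lemma 1, $\mathbb E_t\Delta r_k\ge\sigma k/n\ge\eta\sigma/5$. $\blacksquare$

### C. The lifetime of the file

*Proof of Theorem 3.* We begin with the initial code. If the vectors $v_i$ are independent and uniform, then for any $k$-set $S$,
$$
\mathbb E\big(B-\rho(S)\big)\le\mathbb E\big(q^{B-\rho(S)}-1\big)=(q^B-1)q^{-k}\le q^{B-k}.
$$
The middle equality counts the nonzero files orthogonal to all vectors in $S$. Since $b<C(p_1)<p_2$, the difference $k_2-B$ is positive and linear in $n$. By Markov's inequality, we can fix the vectors so that
$$
B-r_B(0)\le3,\qquad \Lambda(0)\le3\cdot2^{B-k_2}.
$$
The first inequality implies that $r_k(0)\ge\min\{k,B\}-3$ for all $k$. Hence $z^*(0)\le4$.

Let $\tau$ be the first time at which $\Lambda>1$ or $z^*>\eta n/2$. Before time $\tau$, (9) gives
$$
B-r_{k_1}\le bn-u_{k_1}+z^*\le\eta n/4+1+\eta n/2\le\eta n .
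$$
Lemma 5 therefore applies until time $\tau$, and
$$
\mathbb E\Lambda(t\wedge\tau)\le3\cdot2^{B-k_2}+2te^{-\eta^2n/2}. \tag{11}
$$

To control $z^*$, put
$$
s=\eta\sigma/10,\qquad V=\sum_{k=0}^{k_2}e^{sz_k},\qquad M=(n+1)e^{s(\eta n/4+1)} .
$$
We claim that $\mathbb E_t\Delta V\le M$ before time $\tau$. If $z^*<\eta n/4$, then the next value of $V$ is at most $M$, because $|\Delta z_k|\le1$.

Now suppose that $z^*\ge\eta n/4$. For each $k$ with $z_k\ge z^*-\sqrt n$, Lemma 6 and the inequality $e^y\le1+y+y^2$ for $|y|\le1$ give
$$
\mathbb E_te^{s\Delta z_k}\le1-2s^2+s^2=1-s^2 .
$$
These terms include the largest one, so their sum decreases in expectation by at least $s^2e^{sz^*}$. The remaining terms increase in total by at most $(n+1)e^{s(z^*-\sqrt n+1)}$, which is smaller for large $n$. Thus $\mathbb E_t\Delta V\le0$ in this case, and the claim follows.

Since $V(0)\le M$, we obtain $\mathbb EV(t\wedge\tau)\le(t+1)M$. At time $\tau$, either $\Lambda>1$ or $V>e^{s\eta n/2}$. By Markov's inequality,
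$$
\Pr(\tau\le t)\le\mathbb E\Lambda(t\wedge\tau)+(t+1)(n+1)e^{s}e^{-s\eta n/4}. \tag{12}
$$

Finally, the collector reads at least $k_2$ nodes, and a rank deficiency is a nonnegative integer. Given the state at time $t$, the collector therefore fails with probability at most $\Lambda(t)$. The overall probability of failure is at most
$$
\Pr(\tau\le t)+\mathbb E\Lambda(t\wedge\tau).
$$
By (11) and (12), this is at most $(t+1)e^{-\kappa n}$ for a suitable $\kappa>0$ and all large $n$. $\blacksquare$

Taking $t_n=n^2$ in Theorem 3 shows that every rate below $C(p)$ is achievable. This completes the proof of Theorem 1.

## V. Extensions: Different Repair Rules and Time Scales

Suppose that only the average number of helpers is constrained. Randomizing their number brings no advantage.

**Corollary 1.** *Let $d_0\ge2$ be an integer. Among the bounded laws of $D$ with mean in $(1,d_0]$, the constant $D\equiv d_0$ maximizes $\mathsf{cap}(p)$ for every $p$.*

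*Proof.* Jensen's inequality gives $g(x)\le1-(1-x)^{d_0}$, and $c(a)$ is monotone in $g$. $\blacksquare$

In random linear network coding, the coefficients are usually drawn uniformly from the whole field, so some of them vanish. Our results give the exact threshold for this rule as well. Let $c_d$ denote the function $c$ for $D\equiv d$.

**Corollary 2.** *Suppose that each new node combines $d$ random helpers with independent uniform coefficients from $\mathbb F_q$, and put $\theta=1-1/q$. For a collector that reads all the nodes, the threshold rate of this rule is*
$$
\frac1\theta\int_0^\theta c_d(a)\,da .
$$
*Above this rate the conclusion of Theorem 2 holds for every initial code. Below it the conclusion of Theorem 3 holds for a suitable initial code.*

*Proof.* Discard the helpers whose coefficients are zero. The remaining helpers follow our model with $D$ binomial with parameters $d$ and $\theta$. Here $g(x)=1-(1-\theta x)^d$, so $c(a)=c_d(\theta a)$. If $d\theta>1$, apply Theorems 2 and 3.

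Otherwise $d=q=2$ and the integral is zero. The proof of Theorem 2 remains valid in this case, with $c\equiv0$. $\blacksquare$

**Example 2.** With two helpers and binary blocks, uniform coefficients sustain no positive rate. The XOR rule sustains every rate below $2\ln2-1\approx0.386$.

The exponential lifetime in Theorem 3 cannot be improved, apart from the constant in the exponent.

**Proposition 1.** *For every $b\in(0,1]$ there is $K'$ such that every scheme with $B=\lfloor bn\rfloor$ fails with probability $1-o(1)$ at each time $t\ge e^{K'n}$, even if all the nodes are read.*

*Proof.* Fix a set $A$ of $\lfloor bn/2\rfloor$ nodes and put $N=n-|A|$. Consider a run of $N$ steps in which every node outside $A$ fails once and all helpers belong to $A$. For large $n$, such a run has probability at least
$$
\frac{N!}{n^N}\Big(\frac b3\Big)^{dn}\ge e^{-n}\Big(\frac b3\Big)^{dn}.
$$
Disjoint runs are independent. For a large enough $K'$, one of them therefore occurs before time $e^{K'n}$ with probability $1-o(1)$. From then on $f_t([n])\le|A|$, and the cut argument in the proof of Theorem 2 bounds the probability of success by $2^{|A|-B}=o(1)$. $\blacksquare$

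Thus the optimal lifetime changes from $e^{\Theta(n)}$ repairs to $O(n)$ repairs as the rate crosses $C(p)$.

## VI. Concluding Remarks

We found the capacity of a storage system in which failures and helpers are both random and helpers send whole blocks. The converse allows arbitrary codes with knowledge of the future, and it is matched by a rule that uses neither memory nor coordination.

Three questions are left open. The first is the case in which each helper sends only a part of its block. Our capacity is then an upper bound, and a natural analogue of the rank profile has several parameters. The second is the capacity when the collector's set is chosen adversarially. The third is the lifetime of a file whose rate approaches $1-H_{1/d}$ as $n$ grows.

## Appendix

### A. Proof of Lemma 3

Reveal the steps $1,\dots,T$ in order, and then reveal the elements of $S_k$ one at a time. We show that the Doob martingale of $f_T(S_k)$ has increments at most $3$ in absolute value. The lemma then follows from Azuma's inequality. For the elements of $S_k$ the increments are at most one, as in (3).

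Fix the steps before step $t$, and consider two possible outcomes of step $t$, with failed nodes $F$ and $F'$. Let $\beta$ and $\beta'$ be the blocks held by these two nodes just before step $t$. Couple the two continuations by applying the transposition of $F$ and $F'$ to all later steps and to $S_k$; if $F=F'$, use the identity. This preserves the law of the continuation.

In each of the two information flow graphs, delete $\beta$, $\beta'$ and the block created at step $t$. The remaining graphs are isomorphic, and the isomorphism preserves the initial blocks and the blocks read by the collector. Deleting three vertices lowers the maximum number of disjoint paths by an amount between $0$ and $3$. The two values of $f_T(S_k)$ therefore differ by at most $3$, and so do their conditional expectations. $\blacksquare$
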